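\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\X{\mathcal X}
\def\Sh{\mathcal S}
\def\rank{\operatorname{rank}}
\def\im{\operatorname{im}}

\begin{document}
\title[Topological triviality of determinantal singularities]
{Topological triviality of families of essentially isolated determinantal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S15; Secondary 32S30, 14M12}
\keywords{Determinantal singularity, L\^e--Ramanujam theorem, Tjurina transform}

\begin{abstract}
We prove a L\^e--Ramanujam theorem for essentially isolated determinantal singularities of every type and dimension, surfaces included. A single Betti number $\beta$ controls the family. If $\beta$ is constant, so is the topological type, and a good family is topologically trivial if and only if $\beta$ is constant. We find exactly the types for which the constancy of $\beta$ forces the family to be good. For isolated determinantal singularities, the vanishing Euler characteristic alone controls the topological type if and only if the dimension is even or equal to one.
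\end{abstract}

\maketitle

\section{Introduction}

By the theorem of L\^e and Ramanujam \cite{LR}, a family of isolated hypersurface singularities of dimension $d\ne2$ with constant Milnor number has constant topological type. Timourian \cite{Ti} and King \cite{Ki} showed that it is even topologically trivial. There are versions for isolated complete intersection singularities (ICIS) with $d\neq 2$, due to Parameswaran \cite{Pa}, and for reduced curves, due to Buchweitz and Greuel \cite{BG}. The case of surfaces in $\C^3$ is the subject of the recent preprint \cite{OAI}.

Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite[\S4]{NOT2} considered families $\{(X_t,0)\}$ of isolated determinantal singularities (IDS), with the vanishing Euler characteristic $\nu$ of \cite{NOT1} in place of the Milnor number. They proved that a $\nu$-constant family has constant topological type under three further hypotheses: $d\ne2$, the family is good (no singular point splits off from the origin), and the determinantal smoothings are $(d-1)$-connected. Later, Zach \cite{Z1,Z2} showed that below the middle degree such a smoothing has the cohomology of a Grassmannian. It follows that for $d\ge3$ the connectivity hypothesis holds only for ICIS.

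In this paper we give a criterion which needs none of the three hypotheses. It applies to all essentially isolated determinantal singularities (EIDS) in the sense of \cite{EG}, whose singular locus may have positive dimension. We use an upper semicontinuous invariant $\beta$. For an IDS, $\beta$ is the sum of the reduced Betti numbers of the determinantal smoothing, so it equals $\nu$ under the hypotheses of \cite{NOT2}. Our main result (Theorem \ref{main}) says that, for families of EIDS of any type and any dimension $d\ge1$:
\begin{enumerate}
\item if $\beta$ is constant, the embedded topological type is constant;
\item a good family is topologically trivial if and only if $\beta$ is constant;
\item all $\beta$-constant families of a given type are good if and only if the type satisfies an explicit numerical condition. For IDS given by the $s$-minors of an $m\times n$ matrix, $m\le n$, the condition is that $s=1$ or $d\le2(m-s+1)$.
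\end{enumerate}

This also settles the role of $\nu$ for IDS. If $d$ is even or $d=1$, the theorem of \cite{NOT2} holds with all three hypotheses deleted. For other $d$ the same is true when the matrix has constant rank at the origin (Corollary \ref{nu}). However, for each odd $d\ge3$ there is a good $\nu$-constant family whose topological type changes (Example \ref{odd}).

Strata of dimension at least $3$ are treated with the $h$-cobordism theorem, as in \cite{LR,NOT2}. The necessary topological information comes from the Tjurina transform, which was used to study determinantal smoothings in \cite{FZ}. For surfaces we follow the idea of \cite{OAI} of combining a semistable log minimal model with the Bogomolov--Miyaoka--Yau inequality. In \cite{OAI} the proof is then completed with Okuma's theorem \cite{Ok} on Gorenstein singularities. Determinantal surfaces are usually not Gorenstein, and we conclude by other arguments. No result of \cite{OAI} is assumed.

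\section{Essentially isolated determinantal singularities}

Fix integers $N$ and $0<s\le m\le n$. Let $M_{m,n}$ be the space of complex $m\times n$ matrices and $\Sigma^j$ the submanifold of those of rank $j$. Put
$$
d_j=N-(m-j)(n-j),\qquad d=d_{s-1},
$$
and assume that $d\ge1$. Let $j_0$ be the least $j\ge0$ with $d_j\ge0$, and let $J=\{j_0,\dots,s-1\}$. Note that $d_j-d_{j-1}=m+n-2j+1\ge3$ for $0<j<s$.

Let $h$ be a holomorphic map from an open subset of $\C^N$ to $M_{m,n}$. Its \emph{strata} are the sets $h^{-1}(\Sigma^j)$ with $j<s$, and the open set $\{\rank h\ge s\}$. We call $h$ \emph{transverse} at $x$ if either $\rank h(x)\ge s$, or $h$ is transverse at $x$ to the $\Sigma^j$ which contains $h(x)$. The non-transverse points form an analytic set: they are the points of rank $<s$ where the linear map $(v,a,b)\mapsto dh(v)+ah+hb$ is not onto ($a$ and $b$ being square matrices).

At a transverse point of rank $i<s$ there are local coordinates $(y,z)\in\C^{d_i}\times M_{m-i,n-i}$ and invertible holomorphic matrices $P_1,P_2$ such that
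\begin{equation}\label{nf}
h=P_1\,(I_i\oplus z)\,P_2 .
\end{equation}
This also holds with parameters. Gluing coordinate vector fields by partitions of unity, we get smooth vector fields tangent to the strata, and their flows preserve the strata. We use this in two ways. First, if a smooth function $\rho$ has no critical point on any stratum, there is such a field $\xi$ with $\xi\rho=1$. Second, suppose that $h$ is transverse on a ball or spherical shell whose boundary is transverse to the strata. Then a small perturbation of $h$ moves the strata by a diffeomorphism of this domain, which can be chosen to preserve $|x|$ near the boundary.

A germ $f:(\C^N,0)\to M_{m,n}$ with $\rank f(0)<s$ defines an \emph{EIDS} $X=\{\rank f<s\}$ if it is transverse on a punctured neighbourhood of $0$. We write $X^j=\{\rank f\le j\}$. The IDS of \cite{NOT1,NOT2} are the EIDS with $J=\{s-1\}$. A \emph{Milnor ball} is a small closed ball $B$ centred at $0$ such that, on $B\setminus0$, the map $f$ is transverse and $|x|$ has no critical point on any stratum.

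For $j\in J$, let $G_j$ be the Grassmannian of $j$-planes in $\C^m$. The \emph{Tjurina transform} is
$$
\widetilde X^j(h)=\{(x,V):V\in G_j,\ \im h(x)\subset V\}.
$$
It is the fibre product of $h$ with a $GL_m\times GL_n$-equivariant map from a vector bundle over $G_j$ to $M_{m,n}$. So it is a manifold of dimension $d_j$ when $h$ is transverse. Its projection to $\C^N$ is an isomorphism over the stratum of rank $j$. Over the stratum of rank $i<j$ it is a Grassmann bundle, of codimension $(j-i)(n-i)\ge2$ in $\widetilde X^j(h)$.

By Sard's theorem, $f+A$ is transverse on $B$ for a small generic matrix $A$. Let $\Omega^j$ be the part of $\widetilde X^j(f+A)$ over $B$. In any unfolding of $f$, the non-transverse locus is finite over the parameter space, so its image is analytic and has connected complement. By Ehresmann's theorem, all small transverse perturbations of $f$ therefore give the same manifold $\Omega^j$. We define
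$$
\beta(X,0)=\sum_{j\in J}\dim H^*(\Omega^j;\Q)-1 .
$$
For an IDS, $\Omega=\Omega^{s-1}$ is the determinantal smoothing, and $\nu(X,0)=(-1)^d(\chi(\Omega)-1)$. For an ICIS, $\beta$ is the Milnor number.

A \emph{family of EIDS} is given by a holomorphic germ $F(x,t)=f_t(x)$ on $(\C^N\times\C,0)$ such that $f_0$ defines an EIDS and $\rank f_t(0)<s$ for all $t$. We fix a Milnor ball $B$ for $f_0$ and a small closed disc $D$ of parameters, which we shrink when needed. We put $X_t^j=\{x\in B:\rank f_t(x)\le j\}$ and $X_t=X_t^{s-1}$. The total space is $\X\subset B\times D$, and $T=\{0\}\times D$. Each $f_t$ has finitely many non-transverse points in $B$. The family
\begin{enumerate}
\item is \emph{good} if every $f_t$ is transverse on $B\setminus0$;
\item has \emph{constant topological type} if for every $t$ there is a homeomorphism germ $\phi_t$ of $(\C^N,0)$ with $\phi_t(X_0^j)=X_t^j$ for all $j\in J$;
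\item is \emph{topologically trivial} if there is a homeomorphism germ $(x,t)\mapsto(\phi_t(x),t)$ of $(\C^N\times\C,0)$ with $\phi_t(0)=0$ and $\phi_t(X_0^j)=X_t^j$ for all $j\in J$.
\end{enumerate}
For IDS, the first two notions are those of \cite{NOT2}.

\section{The topology of the essential smoothing}

The manifolds $\Omega^j$ need not be Stein, but they have the Morse theory of Stein manifolds.

\begin{lem}\label{morse}
Let $h$ be transverse on an open set and let $\varphi$ be a smooth real function on this set. For almost every real linear form $\ell$, the pull-back of $\varphi+\ell$ to $\widetilde X^j(h)$ is a Morse function whose critical points lie over $h^{-1}(\Sigma^j)$. If $\varphi$ is plurisubharmonic, they have index $\le d_j$.
\end{lem}

\begin{proof}
Take $(x,V)\in\widetilde X^j(h)$ with $\rank h(x)=i<j$, and a covector at $x$ whose pull-back vanishes at $(x,V)$. It is conormal to the stratum of $x$, so by \eqref{nf} it is a linear map $\operatorname{coker}h(x)\to\ker h(x)$. It also annihilates $\operatorname{Hom}(\ker h(x),V/\im h(x))$, so this map is not injective. Since $m\le n$, such covectors form a proper analytic subset of the conormal bundle, of dimension $<N$. For almost every $\ell$, the graph of $d(\varphi+\ell)$ misses this subset. Over $h^{-1}(\Sigma^j)$ we apply Sard's theorem and the usual index bound.
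\end{proof}

For IDS, the cohomological content of the next theorem is due to Zach \cite{Z2}. The proof follows Bott's approach to the Lefschetz theorem \cite{Bo}; see also \cite{Ha}.

\begin{thm}\label{lef}
Let $f$ define an EIDS, let $j\in J$ with $j\ge\rank f(0)$, and let $G'\subset G_j$ be the Grassmannian of planes containing $\im f(0)$.
\begin{enumerate}
\item The projection $\Omega^j\to G_j$ factors, up to homotopy, through a $d_j$-connected map $\Omega^j\to G'$. In particular, $\Omega^j\ne\emptyset$.
\item With coefficients in any field, $H^q(G_j)\to H^q(\Omega^j)$ is onto for $q<d_j$, and $H^q(\Omega^j)=0$ for $q>d_j$. The Betti numbers do not depend on the field.
\item If $d_j\ge3$, then $\partial\Omega^j$ is connected and simply connected, and $H^2(G')$ injects into $H^2(\partial\Omega^j)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal P$ be the Tjurina transform of the submersion $(x,A)\mapsto f(x)+A$ on $B\times M_{m,n}$. It has dimension $d_j+mn$. For small $|A|$, the projection to $A$ is a submersion on the boundary of $\mathcal P$.

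For small $\eta>0$, the set $\mathcal P\cap\{|A|\le\eta\}$ retracts by deformation onto $\mathcal P\cap\{A=0\}$, and then onto the fibre $G'$ over $x=0$. Take a generic $A_0$ with $|A_0|\ll\eta$. As $\eta$ is a regular value of $|A|$, the inclusion of $G'$ in $\mathcal P_\eta=\mathcal P\cap\{|A-A_0|\le\eta\}$ is also a homotopy equivalence. For $\eta'$ small enough, $\mathcal P_{\eta'}$ retracts by deformation onto $\Omega^j$.

Consider $\psi=\log|A-A_0|^2$ on the region $\eta'\le|A-A_0|\le\eta$. It has no critical point on the two extreme levels, and its restriction to the boundary of $\mathcal P$ has none at all. Its Levi form vanishes on the tangent vectors whose $A$-component is a multiple of $A-A_0$, and these form a space of dimension $\ge d_j+1$. Away from the extreme levels, replace $\psi$ by $\psi-\delta(|x|^2+|A|^2)+\ell$, with $\delta>0$ and $\ell$ small. By Lemma \ref{morse}, the critical points are nondegenerate and lie where $\mathcal P$ is embedded in $B\times M_{m,n}$. There the Levi form has at least $d_j+1$ negative eigenvalues, so the index is $\ge d_j+1$. This proves (1).

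By Lemma \ref{morse} for $|x|^2$, the manifold $\Omega^j$ is built from handles of index $\le d_j$. Also $H^*(G_j)\to H^*(G')$ is onto. This gives (2), since the middle Betti number is determined by the others and the Euler characteristic. Reversing the handles, we see that $(\Omega^j,\partial\Omega^j)$ is $(d_j-1)$-connected, which gives (3).
\end{proof}

A singular ICIS has positive Milnor number. For IDS we have the following substitute.

\begin{lem}\label{positive}
Let $f$ define an IDS with $\rank f(0)<s-1$ and $d\le2(m-s+1)$. Then $b_d(\Omega)>0$.
\end{lem}

\begin{proof}
After splitting off an identity block, we may assume that $f(0)=0$ and $r=s-1\ge1$. This does not change $k=m-r$. If $d$ is even, then $H^d(G_r)\ne0$ because $d\le2rk$, and this group injects into $H^d(\Omega)$ by Theorem \ref{lef}.

Let $d$ be odd. By \cite{Z1}, $\Omega$ is homotopy equivalent to a wedge of $d$-spheres and the section $\Lambda$ of $\overline{\Sigma^r}$ by a general affine $N$-plane. We have $\Lambda=P\setminus P'$, where $P$ is a general $d$-dimensional linear section of $\PP(\overline{\Sigma^r})$ and $P'$ is a general hyperplane section of $P$. Both are smooth, because $d_{r-1}<0$.

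The variety $\PP(\overline{\Sigma^r})$ has dimension $r(m+n-r)-1$. Its dual is $\PP(\overline{\Sigma^{k}})$, so its dual defect is $r(n-k)-1$. The two numbers differ by $2rk$. A general hyperplane section changes the defect $\delta$ into $\max(\delta-1,0)$ (see \cite{Te}). Hence $P$ has defect $\max(d-2rk,0)=0$, and a Lefschetz pencil on $P$ has a singular member. The corresponding vanishing cycle in $H^{d-1}(P';\Q)$ has square $\pm2$, as $d-1$ is even. It is therefore a nonzero element of the kernel of the Gysin map to $H^{d+1}(P;\Q)$. This kernel is a quotient of $H^d(\Lambda;\Q)$.
\end{proof}

\section{The topology of a determinantal family}

The following notation is kept for the rest of the paper. Given a family of EIDS and $t\in D$, choose a Milnor ball $B'$ for $f_t$ in the interior of $B$, and let $\Sh=\overline{B\setminus B'}$. Put $h=f_t+A$, with $A$ generic and sufficiently small. The part $\Omega^j$ of $\widetilde X^j(h)$ over $B$ computes $\beta(X_0,0)$, and the part $\Omega_t^j$ over $B'$ computes $\beta(X_t,0)$. Let $W^j$ be the part over $\Sh$. The strata of $h$ in $\Sh$ are denoted by $S^j$ for $j\in J$, and by $S^s$ for the open one.

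\begin{thm}\label{semi}
We have $\beta(X_t,0)\le\beta(X_0,0)$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\beta(X_t,0)=\beta(X_0,0)$;
\item[(b)] $H^*(\Omega^j,\Omega^j_t;\Z)=0$ for all $j\in J$;
\item[(c)] $H^*_c(S^j\setminus\partial B';\Z)=0$ for all $j\in J$.
\end{enumerate}
If they hold, the vanishing in {\rm(c)} also holds for $j=s$.
\end{thm}

\begin{proof}
Over any field, the restriction $H^q(\Omega^j)\to H^q(\Omega_t^j)$ is onto. For $q\ne d_j$ this follows from Theorem \ref{lef}(2) applied to $f_t$, because the projection to $G_j$ is defined on all of $\Omega^j$. For $q=d_j$ it holds because $\Omega^j$ is obtained from $\Omega^j_t$ by handles of index $\le d_j$ (Lemma \ref{morse}). This gives the inequality. As the Betti numbers do not depend on the field, (a) means that all restrictions are bijective over every field, which is (b).

The group in (b) is $H^*_c(\Omega^j\setminus\Omega^j_t)$. The space $\Omega^j\setminus\Omega_t^j$ is the union of the open set $S^j\setminus\partial B'$ and of Grassmann bundles over the sets $S^i\setminus\partial B'$, $i<j$. So (b) and (c) are equivalent, by the Leray--Hirsch theorem and induction on $j$. The last assertion follows from $H^*_c(B\setminus B')=0$.
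\end{proof}

\begin{cor}\label{converse}
A good topologically trivial family has constant $\beta$.
\end{cor}

\begin{proof}
For $t\ne0$, the cohomology of $X_t^j$ is the stalk at the origin of the nearby cycles of the function $t$ on $\{\rank F\le j\}$. It depends only on the topological type of this function germ. Hence $X_t^j$ is either empty, or acyclic and contains $0$. In the second case $X_t^j\cap B'$ is a cone, so in both cases $H^*_c(X_t^j\setminus B')=0$. As the family is good, the strata of $f_t$ and of $h$ in $\Sh$ are diffeomorphic, and (c) follows.
\end{proof}

We now consider the condition
\begin{equation}\tag{$*$}
j_0=0\qquad\text{or}\qquad d_{j_0}\le2(m-j_0).
\end{equation}
It holds if $d\le2$. It also holds if $m=n$, since $d_{j_0}\le m+n-2j_0$ when $j_0>0$.

\begin{thm}\label{good}
If $(*)$ holds, every family with constant $\beta$ is good.
\end{thm}

\begin{proof}
Suppose that $f_t$ is not transverse at some $x_1\ne0$. Let $i=\rank f_t(x_1)$ and $j=\max(i,j_0)$. Let $\Omega'$ be the manifold $\Omega^j$ of the germ of $f_t$ at $x_1$. We claim that $b_{d_j}(\Omega')>0$. If $d_j=0$, this is Theorem \ref{lef}(1). If $d_j>0$ and $i=j$, then $\Omega'$ is the Milnor fibre of the singular ICIS $(X_t^j,x_1)$. If $d_j>0$ and $i<j=j_0$, then Lemma \ref{positive} applies to the IDS $(X_t^j,x_1)$, by $(*)$.

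Apply Lemma \ref{morse} to the plurisubharmonic function $|x|^2|x-x_1|^2$. A low sublevel set consists of two neighbourhoods of $0$ and $x_1$, which can be used in place of Milnor balls. Since $x_1$ tends to $0$ with $t$, another sublevel set is a small perturbation of $B$. Thus $\Omega^j$ is obtained from $\Omega_t^j\sqcup\Omega'$ by handles of index $\le d_j$. Therefore
$$
b_{d_j}(\Omega^j)\ge b_{d_j}(\Omega^j_t)+b_{d_j}(\Omega'),
$$
which contradicts Theorem \ref{semi}(b).
\end{proof}

\section{Families of determinantal surfaces}

Consider a family of IDS with $d=2$ and constant $\beta$. It is good by Theorem \ref{good}. Since determinantal varieties are Cohen--Macaulay, $\X\to D$ is a flat family of normal surfaces, smooth outside $T$. By Theorem \ref{semi}, $X_t$ is acyclic and $W=X_t\cap\Sh$ is an integral homology cobordism between the links $L_t$ of $(X_t,0)$ and $L_0$ of $(X_0,0)$. Our aim is to show that $W$ is a product. Finite base changes do not affect this question, and we make them freely.

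An \emph{equiresolution} is a proper modification $R\to\X$ which is an isomorphism over $\X\setminus T$, such that $R$ is smooth over $D$ and the reduced preimage of $T$ is a divisor with normal crossings relative to $D$.

\begin{lem}\label{equi}
If an equiresolution exists, then $W$ is diffeomorphic to $L_t\times[0,1]$.
\end{lem}

\begin{proof}
Let $E$ be the reduced preimage of $T$, and let $\sigma$ be the squared norm of the canonical section of $\mathcal O_R(E)$ for a real analytic metric. Locally $\sigma$ is $e^u|z_1|^2$ or $e^u|z_1z_2|^2$, with $z_1,z_2$ coordinates on the fibres. So for some $\delta>0$ it has no critical point on any fibre in the region $0<\sigma\le\delta$.

On a fixed fibre, the gradients of $\sigma$ and $|x|^2$ are never opposite near $E$, by curve selection (see \cite[\S3]{Mi}). Hence the region between a small level of one function and a much smaller level of the other is a product. In particular, for $\delta$ small, the region between $\partial B$ and $\{\sigma=\delta\}$ is a product in $X_0$, and therefore in $X_t$ for small $t$. It follows that $X_t\cap\{\sigma\ge\delta'\}$ is a product for all $0<\delta'\le\delta$. For small $\delta'$, this manifold is $W$ with a collar attached.
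\end{proof}

\begin{lem}\label{rational}
The germ $(X_t,0)$ is rational if and only if $(X_0,0)$ is. In this case an equiresolution exists after a base change.
\end{lem}

\begin{proof}
For any smoothing of a normal surface singularity, $2p_g$ is the sum of the nullity and the positive index of the intersection form \cite{St}. By Theorem \ref{semi}(b), $p_g$ is constant. This proves the first assertion.

Assume that $X_0$ is rational. We first recall why the family has a simultaneous resolution, a fact due to Wahl \cite{W1,W2}. We may assume that $f_0(0)=0$ and that $X_0$ is singular. If $s=1$, then $X_0$ is a rational double point. Deformations of such points have simultaneous resolutions after base change \cite{Ar2}.

If $s\ge2$, let $c$ be the codimension. The embedding dimension is $c+2$, so the multiplicity is $c+1$ \cite{Ar1}. Thus, modulo two general linear forms, the minors generate the square of the maximal ideal in $c$ variables. Hence $s=2$ and $\binom m2\binom n2\ge\binom{c+1}2$, with $c=(m-1)(n-1)$. This says that $(m-2)(n-2)\le0$, so $m=2$. The Tjurina transforms of the $f_t$ then form a flat family of local complete intersections in $B\times\PP^1$. The special one is the blow-up of $X_0$ in the rank one reflexive module $\operatorname{coker}f_0$, that is, in a divisorial ideal. On a rational surface singularity, powers of integrally closed ideals are integrally closed \cite{Li}. So this blow-up is normal, its singularities are rational double points, and \cite{Ar2} applies again.

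After contracting $(-1)$-curves in the family, we have a simultaneous minimal resolution $R\to\X$. The lattice $H_2(R_0)=H_2(R_t)$ has as a basis the exceptional curves of $R_0$. Since $X_t$ is acyclic, those of $R_t$ form a second basis. By specialization, the second basis consists of nonnegative combinations of the first.

Conversely, write an element of the first basis as $C=C_1-C_2$, where $C_1,C_2$ are effective cycles on $R_t$ without common components. Clearly $C_1\ne0$. Put $\chi(C)=-(C^2+K\cdot C)/2$. Then
$$
1=\chi(C)=\chi(C_1)+\tfrac12(K\cdot C_2-C_2^2)+C_1\cdot C_2 .
$$
Here $\chi(C_1)\ge1$ by Artin's criterion \cite{Ar1}, and $K$ is nef. So $C_2=0$. Two mutually inverse nonnegative integer matrices are permutation matrices. Thus the exceptional curves of $R_t$ specialize bijectively to those of $R_0$. The latter are smooth with normal crossings, so $R$ is an equiresolution.
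\end{proof}

The remaining lemmas do not use the determinantal structure. The first one compensates for the fact that $K_\X$ is not known to be $\Q$-Cartier.

\begin{lem}\label{factorial}
Let $\mathcal Z\to D$ be a Milnor representative of a deformation of a normal surface germ $(Z_0,0)$, smooth outside a section $T$, with $Z_t$ rationally acyclic.
\begin{enumerate}
\item Let $Y\to\mathcal Z$ be a normal projective modification which is an isomorphism outside $T$. Then either it is an isomorphism near $0$, or its fibre over $0$ lies in the union of the exceptional divisors.
\item If $\mathcal Z$ has rational singularities, every Weil divisor on it is $\Q$-Cartier at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal U=\mathcal Z\setminus T$, a manifold with boundary $\partial Z_0\times D$. On each fibre, the inclusion of the boundary is a rational homology equivalence, by excision and duality. The same then holds over $D\setminus0$, where $\mathcal U$ is a fibre bundle. By the Gysin sequence of the central fibre, it holds over $D$. It follows that the restriction from $H^2(\mathcal U;\Q)$ to the link of $Z_t$ at its point on $T$ is injective.

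Let $R\to\mathcal Z$ be a projective resolution which is an isomorphism over $\mathcal U$, and let $H$ be a line bundle on $R$. For general $t$, the class $c_1(H)$ vanishes rationally on this link, because it extends to the resolution $R_t$, whose intersection form is nondegenerate. So it vanishes on $\mathcal U$. Hence $c_1(H)=-[\Gamma]$ in $H^2(R;\Q)$ for an exceptional $\Q$-divisor $\Gamma$.

In (2) we have $H^1(R,\mathcal O_R)=0$. So a multiple of any divisor on $R$ is linearly equivalent to an exceptional divisor, and (2) follows by pushing forward.

In (1), suppose that the fibre over $0$ is not finite. Let $R$ dominate $Y$, and let $H$ be the pull-back of a relatively ample bundle. By the negativity lemma \cite[3.39]{KM}, $\Gamma$ is effective and its support contains the whole fibre of $R$ over $0$. Suppose that a point $y\in Y$ over $0$ lies on no exceptional divisor. Over a neighbourhood of $y$, the divisor $\Gamma$ is exceptional and numerically trivial for $R\to Y$. Hence it is zero there, a contradiction.
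\end{proof}

In the next two lemmas, $\X\to D$ is the restriction of an \emph{algebraic} flat family of normal surfaces over a smooth curve. We assume that it is smooth outside the section $T$, that $X_t$ is acyclic, and that no $(X_t,0)$ is rational. We use the terminology of \cite{KM}.

Let $Y\to\X$ be a proper modification and $E\subset Y$ a divisor. For $p\in Y_0$, let $\lambda(p)$ be the Euler characteristic of the part of $Y_t\setminus E$ in a small ball around $p$, for $t\ne0$ sufficiently small. Since nearby cycles commute with proper direct images,
\begin{equation}\label{euler}
\chi(Y_t\setminus E)=\int_{Y_0}\lambda\,d\chi .
\end{equation}
The way in which \eqref{euler} is used in the following proof comes from \cite{OAI}.

\begin{lem}\label{lcmodel}
After a base change, there is a normal projective modification $Z\to\X$, an isomorphism outside $T$, with reduced exceptional divisor $E$, such that every component of $E$ dominates $D$ and $(Z,E+Z_0)$ is log canonical.
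\end{lem}

\begin{proof}
By semistable reduction \cite[7.17]{KM}, after a base change there is a projective resolution whose central fibre is reduced and has simple normal crossings together with the horizontal exceptional divisors. Take the sum of all these as boundary, and apply the log minimal model program and abundance for threefolds, relative to $\X$ \cite{KMM,Sh}. We obtain a $\Q$-factorial dlt pair $(Y,E_Y+Y_0)$ with $K_Y+E_Y+Y_0$ semiample over $\X$. Here $E_Y$ is the sum of the horizontal exceptional divisors. Let $Z$ be the log canonical model.

Over $\X\setminus T$, all exceptional divisors have positive log discrepancy for $(\X,X_0)$. By the negativity lemma none of them survives on $Y$. As $\X\setminus T$ is smooth, $Y\to\X$ is an isomorphism over it. Write $Y_0=S_0+\dots+S_k$, where $S_0$ is the strict transform of $X_0$. The surfaces $S_1,\dots,S_k$ are projective, and we must show that they are contracted in $Z$.

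Let $\Delta_i$ be the reduced curve in which $S_i$ meets the other components of $E_Y+Y_0$. By adjunction, $(S_i,\Delta_i)$ is dlt and $K_{S_i}+\Delta_i=(K_Y+E_Y+Y_0)|_{S_i}$. There is no further term, because $S_i$ is normal and is Cartier outside $\Delta_i$. We have $E_Y\ne0$, since otherwise $(X_t,0)$ would be log terminal, hence rational. Therefore $Y_t\setminus E_Y=X_t\setminus0$ for small $t\ne0$. By Lemma \ref{factorial}(1), also $S_0\setminus\Delta_0=X_0\setminus0$. Both sets have Euler characteristic $0$.

We claim that $\lambda(p)=0$ for $p\in\Delta_i$. If three components of $E_Y+Y_0$ pass through $p$, the pair has simple normal crossings there, and the claim is clear. Suppose that there are exactly two, $S=S_i$ and $S'$. Take a local finite cover $\hat Y$, \'etale in codimension one, on which their preimages $\hat S,\hat S'$ are Cartier. The pairs $(Y,S)$ and $(S,\Delta_i)$ are plt at $p$. Hence so are $(\hat Y,\hat S)$ and $(\hat S,\hat S'|_{\hat S})$. So the Cartier divisor $\hat S'|_{\hat S}$ is a smooth curve. It follows that $\hat Y$ is smooth and $\hat S+\hat S'$ has normal crossings. The cover is \'etale over the smooth set $Y_t\setminus E_Y$, so again $\lambda(p)=0$.

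At a point $p\in S_i\setminus\Delta_i$ we have a smoothing of a normal surface germ. Its Milnor fibre has $b_1=0$ \cite{GS}. Thus $\lambda(p)\ge1$, with equality outside a finite set. Now \eqref{euler} gives
$$
0\ge\sum_{i\ge1}\chi(S_i\setminus\Delta_i).
$$
For a projective dlt surface $(S,\Delta)$ with $\Delta$ reduced and $K_S+\Delta$ semiample, the orbifold Bogomolov--Miyaoka--Yau inequality \cite{La} gives
$$
0\le(K_S+\Delta)^2\le3e_{\rm orb}(S,\Delta)\le3\chi(S\setminus\Delta).
$$
Hence $(K_{S_i}+\Delta_i)^2=0$ for all $i\ge1$, and these surfaces are contracted in $Z$.
\end{proof}

\begin{lem}\label{nonrational}
After a base change, $\X$ has an equiresolution.
\end{lem}

\begin{proof}
Let $(Z,E)$ be as in Lemma \ref{lcmodel}.

\emph{Case 1: $E\ne0$.} By Lemma \ref{factorial}(1), $Z\setminus E=\X\setminus T$. It is enough to show that $(Z,E)\to D$ is analytically a product near each $p\in E\cap Z_0$. A log resolution which commutes with smooth morphisms is then an equiresolution.

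We begin with some facts which hold for $(Z,E)$ and for its local finite covers \'etale in codimension one. Such covers are \'etale outside $E$. At a general point of $E\cap Z_0$, the divisor $E+Z_0$ has normal crossings in a smooth space. This follows from the classification of log canonical surface pairs \cite[4.15]{KM}, because $Z_0$ is Cartier. No point of $Z_0$ is a log canonical centre of $(Z,E)$. At such a closed point, $\mathcal O_Z$ and $\mathcal O_Z(-E)$ have depth $3$, by the theorem of Alexeev and Koll\'ar \cite[7.20]{Ko}. Hence $Z_0$ is normal and the scheme $E_0=E\cap Z_0$ is reduced. By adjunction, $(Z_0,E_0)$ is log canonical and $K_{Z_0}+E_0=(K_Z+E)|_{Z_0}$.

Let $(Z',E')$ be a Milnor representative of the index one cover of $K_Z+E$ at $p$, and let $e$ be its degree. As $K_{Z'_0}+E'_0$ is Cartier, the same classification leaves two possibilities:
\begin{enumerate}
\item[(i)] $Z'_0$ and $E_0'$ are smooth;
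\item[(ii)] $(Z_0',E_0')$ is the quotient of $(\C^2,\{z_1z_2=0\})$ by a small diagonal cyclic group, possibly trivial, and $E_0'$ is a node.
\end{enumerate}
In both cases $\chi(E'_t)\le1$. The surface $Z'_t$ is normal and Stein, and its boundary is a lens space or a sphere. Morse theory for a plurisubharmonic function with poles at the singular points shows that the boundary carries $H_0$ and $H_1$. So $\chi(Z'_t)=1+b_2(Z'_t)$, and
$$
e\,\lambda(p)=\chi(Z'_t)-\chi(E'_t)\ge0 .
$$
The function $\lambda$ vanishes at general points of $E_0$, and \eqref{euler} gives $\sum_{p\in E_0}\lambda(p)=0$. Thus $\lambda(p)=0$. This means that $Z'_t$ is rationally acyclic and $\chi(E_t')=1$.

In case (i), $Z'$ and $E'$ are smooth over $D$. In case (ii) the node is not smoothed, so $E'$ has two branches $E_1,E_2$, which meet along a section. By the classification applied to the fibres, $Z'$ is smooth over $D$ outside this section. Moreover, $Z'$ has rational singularities because $Z_0'$ has \cite{E2}. By Lemma \ref{factorial}(2), $E_1$ is $\Q$-Cartier. Let $(Z'',E'')$ be its index one cover. The central fibre is again of type (ii), and now one of the two axes is Cartier. An axis generates the local class group, so the cyclic group is trivial. Hence $Z''$ is smooth over $D$ and $E''$ has relative normal crossings.

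In either case, on the last cover there is a holomorphic lift of $\partial/\partial t$ tangent to the boundary divisor. Averaging over the covering groups, one after the other, we obtain such a lift on $Z$ near $p$. Its flow gives the product structure.

\emph{Case 2: $E=0$.} By Lemma \ref{factorial}(1), $Z=\X$. So the germs $(X_t,0)$ are log canonical and not rational, that is, simple elliptic or cusps. They are Gorenstein, and their links are torus bundles over the circle. These are aspherical, with torsion-free polycyclic fundamental groups of Hirsch length $3$.

The homology cobordism $W$ is built on $L_t$ with handles of index $\le2$. For such a cobordism, $\pi_1(L_t)\to\pi_1(W)$ is injective and $\pi_1(L_0)\to\pi_1(W)$ is surjective, by Gordon's lemma \cite[Proposition 2.1]{DLVW}. Comparing Hirsch lengths, we see that the second map has finite kernel, so it is bijective. Hence $W$ retracts onto $L_0$. The resulting map $L_t\to L_0$ is injective on $\pi_1$ and has degree one, so it is a homotopy equivalence. By \cite{Wa}, it is homotopic to an orientation preserving homeomorphism. Therefore the resolution graph is constant \cite{Ne}.

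By Laufer's theorem \cite{Lau}, a deformation of a normal Gorenstein surface singularity with constant resolution graph has a simultaneous resolution whose reduced exceptional divisor is locally trivial over the base. Blowing up sections, we get an equiresolution.
\end{proof}

\begin{thm}\label{surface}
For a family of two-dimensional IDS with constant $\beta$, the cobordism $W$ is diffeomorphic to $L_t\times[0,1]$ for all small $t$.
\end{thm}

\begin{proof}
By Lemmas \ref{equi} and \ref{rational}, we may assume that no $(X_t,0)$ is rational. In view of Lemma \ref{nonrational}, it remains to replace the family by an algebraic one with the same $W$.

An isolated singularity has an algebraic versal deformation \cite{E1}. Pull it back to its own total space. We get a flat algebraic family with a section over a base $(Q,q_0)$, from which $(\X,T)$ is induced by a holomorphic arc $\gamma$. Replace $Q$ by a resolution of the Zariski closure of $\gamma$. Then $Q$ is smooth and $\gamma$ is Zariski dense. If $Q$ is a point, there is nothing to prove.

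Let $C$ be the closure of the set of singular points of fibres which are not on the section. It is finite over $Q$ near the base point, so it meets the section over a proper algebraic subset of $Q$. For small $t\ne0$, the point $\gamma(t)$ avoids this subset. As our family is good, no point of $C$ near the base point lies over $\gamma(t)$.

Hence a small ball around $q_0$ contains a proper analytic subset $Q_1$, not containing $\gamma$, outside which two things hold: the family is smooth off the section, and it is Whitney regular along the section. The complement of $Q_1$ is connected, and over it Milnor radii can be chosen locally constant. So the cobordisms $W$ form a smooth fibre bundle there. Now replace $\gamma$ by a smooth algebraic curve germ through $q_0$ which is not contained in $Q_1$. The new family has the same $W$. Its fibres are therefore acyclic. They are not rational, because rationality depends only on the oriented link \cite{Ar1,Ne}.
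\end{proof}

\section{Topological triviality}

We return to arbitrary families of EIDS. The first step is to make the shell $\Sh$ a product, one stratum at a time.

\begin{lem}\label{rho}
Assume that $\beta$ is constant. There is a smooth function $\rho$ on $\Sh$, equal to $|x|$ near $\partial\Sh$, with no critical point on $S^j$ for $j\in J$. If $N-d\ge2$, it can be chosen to have none on $S^s$ either.
\end{lem}

\begin{proof}
We use induction on $j$, skipping empty strata. If $d_j\le2$, then $j=j_0$ and $S^j$ is compact. By Theorem \ref{semi}(c), it is empty if $d_j=0$, and it is a union of annuli joining the two spheres if $d_j=1$. If $d_j=2$, then $\{(X_t^j,0)\}$ is a family of IDS with constant $\beta$, by Theorem \ref{semi}(b). So $S^j$ is a product by Theorem \ref{surface}. In each case we take a suitable function on $S^j$ and extend it to $\Sh$.

Now let $S^j$ have complex dimension $\ge3$. This includes $j=s$ when $N-d\ge2$. Suppose that $\rho$ has no critical point on the lower strata.

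First, $S^j$ and its intersections with the two spheres are connected and simply connected. For $j<s$, both boundary components of $W^j$ have these properties, by Theorem \ref{lef}(3). So does $W^j$, which is obtained from its outer boundary by handles of index $\ge3$. We pass from $W^j$ to $S^j$ by removing a subset of real codimension $\ge4$, transverse to the boundary. For $j=s$ the same argument applies with $\Sh$ in place of $W^j$. Moreover, Theorem \ref{semi} and Poincar\'e--Lefschetz duality give $H_*(S^j,S^j\cap\partial B;\Z)=0$.

Let $\varphi$ be the sum of the squared moduli of the $j$-minors of $h$. It vanishes exactly on the lower strata. We claim that $(\rho,\log\varphi)$ is a submersion on $S^j$ near any point $p$ of rank $i<j$. In the coordinates \eqref{nf}, let $\zeta$ be a constant real field in the $y$-direction with $\zeta\rho(p)>0$, and let $\theta$ be the real Euler field in $z$. Both are tangent to the strata. We have $\varphi=|Cw|^2$, where $C$ is an invertible holomorphic matrix and $w(z)$ is the vector of $j$-minors of $I_i\oplus z$. The entries of $w$ include all $(j-i)$-minors of $z$, and the other nonzero entries are larger minors of $z$. Hence $\theta w=(j-i)w+O(|z||w|)$. As we approach $p$, it follows that $\theta\log\varphi\to2(j-i)$ and $\theta\rho\to0$, while $\zeta\log\varphi$ stays bounded. This proves the claim.

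For small $\delta>0$, the set $S_\delta=S^j\cap\{\varphi\ge\delta\}$ is therefore a compact manifold with corners. It is a deformation retract of $S^j$, compatibly with the two spheres, and $\rho$ gives a product structure near its side $\{\varphi=\delta\}$. Thus $S_\delta$ is a simply connected relative $h$-cobordism of real dimension $\ge6$. By the $h$-cobordism theorem \cite{Sm}, the product structure extends. So there is a function $\rho'$ on $S_\delta$, without critical points, which equals $\rho$ near $\partial S_\delta$. Extend $\rho'-\rho$ by zero to $S^j$, and then to a smooth function on $\Sh$ which vanishes near $\partial\Sh$ and near the lower strata. Adding this function to $\rho$ completes the induction.
\end{proof}

The second step passes from the fibres to the family. The proof is an engulfing argument in the style of \cite[Essay II]{KS}; compare \cite{Ki}. No continuity in $t$ is required of the vector fields.

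\begin{lem}\label{engulf}
Consider a good family. Suppose that for each $t\in D$ there is a smooth vector field $\xi_t$ on $B\setminus0$, tangent to the strata of $f_t$ and pointing outwards along $\partial B$, all of whose trajectories reach $\partial B$ in finite time. Then the family is topologically trivial.
\end{lem}

\begin{proof}
Let $\mathcal U=(B\setminus0)\times D$. All maps and vector fields below preserve $t$ and the strata. Call a diffeomorphism of $\mathcal U$ \emph{admissible} if it has compact support disjoint from $\partial B\times D$. Let $O=\{|x|>\epsilon_1\}$ be a thin collar of $\partial B\times D$. After reparametrizing the radius in a slightly larger collar, we may assume that $\xi_t|x|>0$ on $\overline O$.

\emph{Claim.} For each compact $K\subset\mathcal U$ and each compact polyhedron $P\subset D$, there is an admissible $g$ with $g(O)\subset O$ which sends the part of $K$ over a neighbourhood of $P$ into $O$.

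We use induction on $q=\dim P$, starting with $P=\emptyset$. For $t\in P$, cut off $\xi_t$ near $0$ and $\partial B$, multiply it by a large constant, and extend it to the nearby fibres. We get a finite open cover $\{D_\alpha\}$ of $P$ and fields $\zeta_\alpha$ over $D_\alpha$ with the following properties: they point into $O$ along $\{|x|=\epsilon_1\}$, their time one maps send $K$ into $O$, and their supports lie in a compact set $K'\supset K$.

Triangulate $P$ so that each simplex $\tau$ lies in some $D_{\alpha(\tau)}$. By induction, there is $g'$ which works for $K'$ over an open neighbourhood $V$ of the $(q-1)$-skeleton. For the $q$-simplices $\tau$, choose bump functions $\kappa_\tau(t)$ equal to $1$ near $\tau\setminus V$, with disjoint supports contained in the sets $D_{\alpha(\tau)}$. Let $g''$ be the time one map of $\sum\kappa_\tau\zeta_{\alpha(\tau)}$. Then $g''(K)\subset K'$ everywhere, and $g''$ sends $K$ into $O$ over a neighbourhood of $P\setminus V$. So $g=g'g''$ proves the claim.

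Taking $P=D$, we see that any compact set can be moved into any neighbourhood of $\partial B\times D$ by an admissible map.

Let $c:\partial B\times D\times[0,1)\to\mathcal U$ be an open collar, where the source is stratified by the strata of $f_0$ in $\partial B$. Write $c[0,a]$ for the image of $\partial B\times D\times[0,a]$. Let $0<a<b<1$, and let $K\supset c[0,b]$ be compact. Choose an admissible $g$ with $g(K)\subset c[0,b)$. It is the identity on some $c[0,\delta]$. Let $u$ be admissible, supported in $c[0,b)$, and such that $u(c[0,\delta])=c[0,a]$. Then $c'=ug^{-1}u^{-1}c$ is a collar which agrees with $c$ on $[0,a]$, and $c'[0,b)\supset K$.

Repeat this with $(a,b)=(a_i,a_{i+1})$, where $a_i$ increases to $1$, and with compact sets which exhaust $\mathcal U$. The limit is a diffeomorphism from $\partial B\times D\times[0,1)$ onto $\mathcal U$. Let $c_t$ be its restriction over $t$, and put $\phi_t=c_tc_0^{-1}$. The map $(x,t)\mapsto(\phi_t(x),t)$ is a homeomorphism of $\mathcal U$, hence proper. So it extends by $\phi_t(0)=0$ to a homeomorphism of $B\times D$.
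\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\{(X_t,0)\}$ be a family of EIDS of any type and any dimension $d\ge1$.
\begin{enumerate}
\item If $\beta(X_t,0)$ is constant, the family has constant topological type.
\item If the family is good, then it is topologically trivial if and only if $\beta(X_t,0)$ is constant.
\item If $(*)$ holds and $\beta(X_t,0)$ is constant, the family is good and topologically trivial. For every $(m,n,s,N)$ for which $(*)$ fails, there is a family with constant $\beta$ which is neither good nor topologically trivial.
\end{enumerate}
\end{thm}

\begin{proof}
The necessity in (2) is Corollary \ref{converse}. Part (3) follows from (2), Theorem \ref{good} and Example \ref{split} below. So assume that $\beta$ is constant, and let $\rho$ be given by Lemma \ref{rho}. If the family is good, we can transport $\rho$ from the strata of $h$ to those of $f_t$, and then extend it by $|x|$ to $B\setminus0$.

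\emph{Case 1: $N-d\ge2$.} The flow of a field tangent to the strata of $h$, with $\xi\rho=1$, identifies the stratified spheres $\partial B'$ and $\partial B$. These are diffeomorphic to the stratified Milnor spheres of $f_t$ and $f_0$. The conic structure gives (1). If the family is good, a field on $B\setminus0$ tangent to the strata of $f_t$, with $\xi_t\rho=1$, satisfies the hypothesis of Lemma \ref{engulf}. This gives (2).

\emph{Case 2: $N-d=1$.} Here $s=m=n$, so the family is good by Theorem \ref{good}. It is enough to prove topological triviality. Put $g_t=\det f_t$. We construct a field $\xi_t$ on $B\setminus0$, tangent to the strata, such that
$$
\xi_t|g_t|^2>0\ \text{ outside }X_t,\qquad \xi_t\rho>0\ \text{ on }(X_t\setminus0)\cup\partial B .
$$
These conditions are convex, so it suffices to satisfy them locally.

Near a point of $X_t\setminus0$, we may assume that $g_t=\det z$ in \eqref{nf}, after multiplying a row of $z$ by a unit. Then the field $\zeta+\theta$ from the proof of Lemma \ref{rho} works. At points of $X_0\cap\partial B$, this construction is valid for all small $t$ at once. At points of $\partial B\setminus X_0$, the gradients of $|g_0|^2$ and $|x|^2$ are nonzero and not opposite, provided that $B$ was chosen small \cite[\S3]{Mi}. This persists for small $t$. So the field exists near $(X_t\setminus0)\cup\partial B$.

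It remains to show that $g_t$ has no critical point in $B\setminus X_t$. These points form a compact analytic subset of the open ball, so they are finitely many. As in \cite{Si}, Morse theory for $|g_t|^2$ shows that $B$ has the homotopy type of $X_t$ with $N$-cells attached, at least one for each critical point. The boundary contributes nothing, because of the field just constructed. But $X_t$ is acyclic by Theorem \ref{semi}(c), so there are no such cells.

Along a trajectory of $\xi_t$, either $|g_t|$ or $\rho$ increases. So in forward time the trajectory stays in a compact subset of $B\setminus X_t$ or of $X_t\setminus0$. There the rate of increase is bounded below, so the trajectory reaches $\partial B$. Lemma \ref{engulf} now applies.
\end{proof}

\begin{cor}\label{nu}
Let $\{(X_t,0)\}$ be a family of IDS with constant $\nu$. Assume that one of the following holds:
\begin{enumerate}
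\item $d$ is even or $d=1$;
\item the rank of $f_t(0)$ is constant;
\item the determinantal smoothing of $(X_0,0)$ is $(d-1)$-connected.
\end{enumerate}
Then the family has constant topological type. It is topologically trivial if it is good, and it is automatically good if $s=1$ or $d\le2(m-s+1)$.
\end{cor}

\begin{proof}
By Theorem \ref{lef}, $\beta=\nu$ if $d$ is even, and $\beta=\nu+2\sum_{0<q<d}b_q(G')$ if $d$ is odd. The sum is empty for $d=1$. It depends only on $\rank f_t(0)$, and it does not increase when this rank increases. In case (3) it vanishes for $t=0$. So $\beta$ is constant in all three cases, and Theorem \ref{main} applies.
\end{proof}

We finish with two examples which show that these results are sharp. As in \cite{FZ}, the invariants are read off from the Tjurina transform.

\begin{exam}\label{split}
Suppose that $(*)$ fails, and put $k=m-j_0$ and $l=n-j_0$. Then $j_0\ge1$ and $N-1\ge k(l+2)$. Choose a general linear map $\ell:\C^{N-1}\to M_{k+1,l+1}$ and a general matrix $C\in M_{k+1,l+1}$. Define
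$$
f_t(x,v)=I_{j_0-1}\oplus\bigl(\ell(x)+v(v-t)C\bigr),\qquad(x,v)\in\C^{N-1}\times\C .
$$
By Bertini's theorem, $\ell(x)$ and $\ell(x)+vC$ are transverse to the rank strata outside the origin. Hence $f_0$ defines an EIDS.

Let $j\in J$ and $a=j-j_0+1$, so that $1\le a\le k$. Let $\mathcal Q$ be the quotient bundle on the Grassmannian $G'$ of $a$-planes in $\C^{k+1}$. The bundle $\operatorname{Hom}(\C^{l+1},\mathcal Q)$ is generated by the constant matrices. The sum of its rank and $\dim G'$ is
$$
(k+1-a)(l+1+a)\le k(l+2)\le N-1 .
$$
So it is already generated by the $N-1$ general sections given by $\ell$. The equations of the Tjurina transform are thus affine in $x$, with surjective linear part. It follows that the Tjurina transforms form a smooth family under perturbation, even at $f_t$ itself. Hence $\Omega_t^j\simeq G'$ for every $t$, including $t=0$, and $\beta$ is constant.

For $t\ne0$, the matrix $f_t(0,t)$ has rank $j_0-1$, so the family is not good. Since $d_{j_0}\ge3$, Theorem \ref{lef}(3) shows that the link of $X_t^{j_0}$ at this point has $H^2\ne0$. So $X_t^{j_0}\setminus0$ is not a topological manifold there, whereas $X_0^{j_0}\setminus0$ is smooth. The family is not topologically trivial, although it has constant topological type.
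\end{exam}

\begin{exam}\label{odd}
Let $d\ge3$ be odd and $g_t(y)=y_1^3(y_1-t)+y_2^2+\dots+y_{d-1}^2$. Let $X_t\subset\C^{2d-1}$ be defined by the $2\times2$ minors of
$$
f_t=\begin{pmatrix}
x_1&x_2&\cdots&x_{d-1}&g_t(y)\\
y_1+t&y_2&\cdots&y_{d-1}&z
\end{pmatrix}.
$$
The Tjurina transform has two charts. Where the second row is a multiple of the first, it is smooth. Where the first row is $u$ times the second, it is the hypersurface $uz=g_t(y)$. So it has exactly one singular point, which lies over the origin. This point is of type $A_3$ for $t=0$ and of type $A_2$ for $t\ne0$.

The matrix $f_0$ vanishes only at the origin, so $(X_0,0)$ is an IDS of dimension $d$. Its Tjurina transform retracts onto $\PP^1$, and $\Omega$ is a smoothing of it. Hence $\chi(\Omega)=2-3$ and $\nu(X_0,0)=2$. For $t\ne0$ the matrix $f_t$ vanishes nowhere, so $X_t$ is isomorphic to its Tjurina transform. Thus the family is good and $\nu(X_t,0)=2$.

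The link of an $A_2$ singularity of odd dimension is a homology sphere \cite[\S\S8--9]{Mi}. The link of $(X_0,0)$ has $H^2\ne0$, by Theorem \ref{lef}(3). So the two germs are not even abstractly homeomorphic. In this family $\beta$ drops from $4$ to $2$.
\end{exam}

\end{document}
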